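\documentclass[aps,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Av}[1]{\Big\langle #1 \Big\rangle}

\begin{document}

\title{When is the dynamics of a glass-forming system a continuous
time random walk?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The continuous time random walk (CTRW) description of supercooled
liquids is usually justified by cutting trajectories into jumps and
testing whether these are independent. We derive a criterion that
needs no definition of a jump: the dynamic propensity, sampled at the
moments when the particle moves, must not fluctuate. It gives an error
bound for all multi-time scattering functions at any system size.
Under detailed balance and a moment bound it is also necessary for a
CTRW scaling limit. For finite systems with detailed balance we
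construct a CTRW that reproduces the incoherent scattering function at
all times to within $9q^2(\ell+b)^2$. Here $b$ is the cage size and
$\ell$ is a memory length that does not depend on the depths of the
traps. The known expressions for the relaxation time and the
non-exponentiality then follow without independence assumptions and
with optimal error bounds.
\end{abstract}

\maketitle

A particle in a supercooled liquid moves intermittently. Long periods
in a cage alternate with bursts of rearrangements, many of which are
soon undone. Relaxation is stretched, and it decouples from diffusion
upon cooling \cite{Ediger}.

The continuous time random walk (CTRW) \cite{MW} is the simplest
description of such motion. It is used for trap models \cite{MB}, for
probes in facilitated spin models \cite{BCG}, and for the tails of the
van Hove function \cite{CBK}. Its predictions concern the incoherent
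scattering function $S(q,t)=\av{\cos q(x_t-x_0)}$, where $x$ is a
coordinate of a tagged particle. Let $\tau_0(q)=\int dt\,S$ and
$T_\beta(q)=\int dt\,tS-\tau_0^2$. The non-exponentiality is measured
by $\beta_m^{-1}-1=T_\beta/\tau_0^2$. For small steps a CTRW obeys
\begin{equation}
\label{old}
\tau_0(q)=\frac{1}{Dq^2}+\tau_p,\qquad T_\beta(q)=T_\beta^0 .
\end{equation}
Here $D$ is the diffusion constant, and the moments of the waiting
time distribution $\varphi$ give
$\tau_p=\av{\tau^2}_\varphi/2\av{\tau}_\varphi$ and
$T_\beta^0=\av{\tau^3}_\varphi/6\av{\tau}_\varphi-\tau_p^2$. The first
relation, with its crossover length $\ell_F=\sqrt{D\tau_p}$, is due to
Berthier, Chandler and Garrahan \cite{BCG}. The second is due to
Rubner and Heuer \cite{RH}, who tested both for metabasin transitions
in a binary Lennard-Jones liquid. Their derivation requires that (C1)
steps are independent of waiting times, (C2) waiting times are
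mutually independent, and (C3) steps are mutually independent.

This approach has been extended to driven probes \cite{SH} and to
single-particle cage jumps \cite{PCC}. The conditions hold only
approximately, however. The outcome depends on how a jump is defined
\cite{Helfferich}, and correlations between cage jumps grow at low
temperature \cite{Review}. Conversely, the predicted scaling of
$\tau_0(q)$ works in the East model, where (C2) fails \cite{BCG}. Song
{\it et al.} \cite{Song} allow for a fluctuating environment and
obtain the second and fourth moments of the displacement exactly, but
they need a specific model for the full distribution. Rigorous CTRW
limits are known for lattice models with independent disorder
\cite{BAC,BC}. They are also known, with necessary and sufficient
conditions, for the self-similar long-time limit of a fixed recurrent
Markov process \cite{DK,Bingham,HL}. To our knowledge no earlier
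result bounds the error of the CTRW for a general interacting system
in the crossover regime.

We close this gap in three steps. First, we bound the distance from a
CTRW in terms of the fluctuations of one observable. This covers large
systems and multi-time functions, which were left open in
Ref.~\cite{RH}. Second, we show that under detailed balance the
resulting criterion is necessary. Third, we construct the CTRW from
the microscopic dynamics and derive the whole function $S(q,t)$, as
well as Eq.~\ref{old}, with explicit errors. None of (C1)--(C3) is
used. The work is analytical throughout. Standard stochastic calculus
is taken from Ref.~\cite{Protter}.

By a CTRW we mean a standard Brownian motion evaluated at an
independent random time $2\tilde A_t$. The clock $\tilde A$ is the
inverse of a subordinator (an increasing L\'evy process), taken in its
steady state. It is specified by the renewal function $U(t)$, the mean
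advance of the clock during a time $t$ after a renewal. We write
\begin{equation}
\label{Uhat}
\hat U(\lambda)=\int_{[0,\infty)} e^{-\lambda t}\,dU(t)
=\frac{D}{\lambda}+D\,m(\lambda),
\end{equation}
so that $1/\hat U$ is the Laplace exponent of the subordinator. If
$\sigma^2=U(0)>0$, this is an ordinary CTRW. Its waiting time
distribution has the Laplace transform $1-\sigma^2/\hat U$, and its
step distribution has the Fourier transform $1/(1+\sigma^2q^2)$. If
$U(0)=0$, it is a small-step limit of such walks, which we call a
continuous CTRW. In both cases the Montroll--Weiss equation \cite{MW}
for the Laplace transform of $S$ reads
\begin{equation}
\label{mw}
S(q,\lambda)=\frac{M}{1+\lambda M},\qquad
M=\frac{1}{Dq^2}+m(\lambda).
\end{equation}
Thus Eq.~\ref{old} holds exactly, with $\tau_p=m(0)$ and
$T^0_\beta=-m'(0)$. For a continuous CTRW and $s_1<\dots<s_j$ one has
\cite{Lageras}
\begin{equation}
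\label{prod}
\av{d\tilde A_{s_1}\cdots d\tilde A_{s_j}}
=D\,ds_1\prod_{i=2}^j dU(s_i-s_{i-1}).
\end{equation}
For a clock started at a renewal, $D\,ds_1$ is replaced by $dU(s_1)$.

Now consider the actual system in a steady state, and let $\E_s$ be
the average conditioned on its history up to time $s$. We need two
observables. The first is the expected final position
\begin{equation}
y_s=\lim_{t\to\infty}\E_s\,x_t ,
\end{equation}
known in homogenization theory as the harmonic coordinate \cite{KV}.
It takes over the role of the metabasin coordinate. Since $y$ is a
martingale, it has no forward-backward correlations and
$\av{(y_t-y_0)^2}=2Dt$. Let $[y]$ be its quadratic variation, and let
$2A$ be the predictable increasing process for which $[y]-2A$ is a
martingale. We assume that the limit exists in mean square, that
$D>0$, that the increments of $y$ have a finite fourth moment, and
that $A$ is continuous. The cage size $b$ and the step size $a$ are
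defined by
\begin{equation}
b^2=\av{(x-y)^2},\qquad
a=\frac{1}{2Dt}\Av{\sum_{0<s\le t}|\Delta y_s|^3}.
\end{equation}
The sum runs over the discontinuities of $y$, so $a=0$ for Brownian
dynamics.

The second observable is the propensity
\begin{equation}
P_s(u)=\tfrac12\E_s(y_{s+u}-y_s)^2=\E_s(A_{s+u}-A_s),
\end{equation}
a concept due to Widmer-Cooper, Harrowell and Fynewever \cite{WHF}. We
sample it with the weight of the instantaneous squared displacement,
$\av{G}_*=\av{\int_0^tG_s\,d[y]_s}/2Dt$. For a continuous CTRW with
the same $D$ we define the length $\Lambda$ by
\begin{equation}
\label{Lambda}
\Lambda^2(t)=\sup_{u\le t}\,\av{|P(u)-U(u)|}_* .
\end{equation}
At a discontinuity of $y$ the larger of the deviations just before and
just after it is counted. Immobile particles have no weight in
Eq.~\ref{Lambda}. A small $\Lambda$ is therefore compatible with
strong dynamic heterogeneity.

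Let $k(s)$ be constant on each of $n$ intervals that partition
$(0,t]$, with $|k|\le q$, and let $k=0$ afterwards. The multi-time
scattering functions $\Phi=\av{\exp(i\int k\,dx)}$ determine the
statistics of the trajectory. The case $n=1$ gives $S(q,t)$.

(R1) {\it If the propensity of a moving particle hardly fluctuates,
the dynamics is close to a CTRW. With $z=Dq^2t$, $K=n[1+q^2U(t)]$ and
$\epsilon=Kq^2\Lambda^2(t)$,
\begin{equation}
\label{R1}
|\Phi-\Phi_{\rm CTRW}|\le 2nqb+\frac{zqa}{3}+z\epsilon
+\sqrt{8z\epsilon L},
\end{equation}
where $L=z+K\ln[1+(1+z)/\epsilon]$.}

Neither the Markov property nor detailed balance is required, and the
number of particles does not enter. The condition is an averaged form
of that of Darling and Kac \cite{DK}, who ask that a mean occupation
time become uniformly independent of the starting point.

To prove (R1) we first replace $x$ by $y$, which changes $\Phi$ by at
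most $2nqb$. Let $F(s)\in[0,1]$ be the mean of
$\exp[-\int_0^\infty k^2(s+r)\,d\tilde A_r]$ for a clock started at a
renewal. Set $g=k^2F$, taken right-continuous, so that $g(t)=0$.
Expanding the exponential and using Eq.~\ref{prod} gives
\begin{eqnarray}
F(s)&=&1-\int_s^t g(r)\,dU(r-s),\nonumber\\
\Phi_{\rm CTRW}&=&1-D\int_0^t g(r)\,dr .
\end{eqnarray}
The function $k^2$ has at most $n$ jumps at positive times, each of
size at most $q^2$. Hence the continuous function $F$ has total
variation at most $nq^2U(t)\le K$, and $g$ has total variation at most
$Kq^2$.

We interpolate between the two processes with
\begin{equation}
Z_s=e^{i\int_0^sk\,dy},\qquad \psi_s=1-\E_s\int_s^tg\,dA .
\end{equation}
Indeed $\av{\psi_0Z_0}=\Phi_{\rm CTRW}$ and $\av{\psi_tZ_t}=\Phi$.
Furthermore $d\psi=dN+g\,dA$, where $N$ is a square-integrable
martingale. Integration by parts shows that $\delta=\psi-F$ equals
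\begin{equation}
\delta_s=\int_{(s,t]}[P_s(r-s)-U(r-s)]\,dg(r).
\end{equation}
Put $w_s=\max(|\delta_{s-}|,|\delta_s|)$. Stationarity and
Eq.~\ref{Lambda} then yield
\begin{equation}
\label{small}
2\Av{\int_0^t|\delta|\,dA}\le\Av{\int_0^t w\,d[y]}\le 2Dt\,\epsilon .
\end{equation}

The product rule reads
\begin{equation}
\label{ito}
d(\psi Z)=Z_-dN+(k^2FZ\,dA+F\,dZ)+\delta_-dZ+d[N,Z].
\end{equation}
Here $dZ=Z_-(ik\,dy-\frac12k^2d[y]+d\rho)$, where $\rho$ consists of
jumps bounded by $|k\Delta y|^3/6$. All integrals with respect to $N$
or $y$, here and below, have zero mean. This follows from the
Burkholder--Davis--Gundy inequality, since $\sup|\delta|$, $[N]^{1/2}$
and $[y]^{1/2}$ are square integrable. In the bracket of Eq.~\ref{ito}
the terms with $dA$ and $d[y]$ cancel on average, and $\rho$
contributes at most $zqa/3$. The term $\delta_-dZ$ contributes at most
$z\epsilon$, by $|e^{iu}-1-iu|\le u^2/2$ and Eq.~\ref{small}. The last
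term contributes at most $q\av{\int|d[N,y]|}$.

This last term couples the direction of a step to the later mobility,
and it has to be controlled without a condition like (C1). Take the
convex function $G$ with $G(0)=G'(0)=0$ and
$G''(\xi)=1/(\epsilon+|\xi|)$. Between $\delta_{s-}$ and $\delta_s$
one has $G''\ge1/(\epsilon+w_s)$. It\^o's formula therefore gives
\begin{equation}
\frac12\int_0^t\frac{d[N]}{\epsilon+w}\le
G(\delta_t)-G(\delta_0)-\int_0^tG'(\delta_-)\,d\delta .
\end{equation}
Now $\delta_t=0$, $G\ge0$ and $d\delta=dN+g\,dA-dF$. The mean of the
right side is thus at most
\begin{equation}
\Av{\int_0^t\ln(1+|\delta|/\epsilon)\,(q^2dA+|dF|)}\le L .
\end{equation}
Here we applied Jensen's inequality, with Eq.~\ref{small} for the
first part and $\av{|\delta_s|}\le1+z$ for the second. By the
Kunita--Watanabe inequality,
\begin{eqnarray}
\Av{\int|d[N,y]|}^2&\le&\Av{\int\frac{d[N]}{\epsilon+w}}
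\Av{\int(\epsilon+w)\,d[y]}\nonumber\\
&\le&8Dt\,\epsilon L .
\end{eqnarray}
This proves Eq.~\ref{R1}. If $\Lambda=0$, one takes any $\epsilon>0$
in the argument and lets it tend to zero.

For the converse, consider a sequence of equilibrium systems, for
example at decreasing temperature. Each has a configuration $X$ that
follows Brownian or hopping dynamics with detailed balance. The units
of length and time may vary along the sequence. We assume that in
these units $D$ is fixed, $b\to0$, and $\av{(y_t-y_0)^8}$ stays
bounded for each $t$.

(R2) {\it All multi-time scattering functions converge to those of a
continuous CTRW with renewal function $U$ if and only if $a\to0$ and
$\Lambda(t)\to0$ for every $t$.}

Sufficiency is (R1). Assume now that the scattering functions
converge. Then the joint distributions of the increments of $y$
converge, together with their fourth moments. By Eq.~\ref{prod} the
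limit obeys
\begin{equation}
\label{fourth}
\av{(y_h-y_0)^4}=24D\int_0^hU(u)\,du .
\end{equation}
Divide $(0,t]$ into intervals of length $h$. Half the sum of the
squared increments of $y$ differs from $A_t-A_0$ by a sum of
orthogonal terms. By the Burkholder--Davis--Gundy inequality, the mean
square of this difference is at most a constant times
$(t/h)\av{(y_h-y_0)^4}$. In the limit this is of order $DtU(h)$, which
vanishes for $h\to0$. The same estimate holds for the CTRW. Hence $A$
converges in law to $\tilde A$ at any finite set of times. Since $A$
is increasing and $\tilde A$ is continuous, it also converges in law
uniformly on bounded intervals. Likewise, the Cauchy--Schwarz
inequality gives $a^2\le\av{([y]_h-[y]_0)^2}/2Dh$. In the limit this
is of order $U(h)$, so $a\to0$.

Detailed balance enters in the next step. One has $dA=D_X\,ds$ with a
local diffusivity $D_X$. Given $X_s$, the past and the future are
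independent and have the same law. Both $A^+_s=A_{s+u}-A_s$ and
$A^-_s=A_s-A_{s-u}$ therefore have the conditional mean $P_s(u)$, and
\begin{eqnarray}
\label{three}
Dt\,\av{P(u)}_*&=&\Av{\int_0^tA_s^+\,dA_s},\nonumber\\
Dt\,\av{P(u)^2}_*&=&\Av{\int_0^tA_s^-A_s^+\,dA_s}.
\end{eqnarray}
By time reversal it does not matter whether $P$ is evaluated before or
after a hop. The integrals in Eq.~\ref{three} are continuous under
uniform convergence of the increasing function $A$. They are uniformly
integrable, since the bound on the eighth moment of $y$ bounds the
fourth moment of $A$. Their means thus converge to the CTRW values,
which are $DtU(u)$ and $DtU(u)^2$ by Eq.~\ref{prod}. It follows that
$\av{[P(u)-U(u)]^2}_*\to0$ for each $u$. As $P$ and $U$ are increasing
and $U$ is continuous, a finite grid of values of $u$ controls the
supremum in Eq.~\ref{Lambda}. This proves (R2). Note that
Eq.~\ref{three} turns the criterion into the factorization of a single
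three-time correlation of the mobility.

The bound in Eq.~\ref{R1} grows with $t$, so it does not control
$\tau_0$ or $T_\beta$. For these we turn to a finite system with
detailed balance and treat two cases together. The first is Brownian
dynamics in a periodic box, with a smooth potential and a smooth
positive definite diffusion matrix. The center-of-mass motion may be
removed. The second is hopping on a finite connected network of
minima, such as inherent structures. Each transition $e$ has an
equilibrium flux $\omega_e$ and displaces $x$ by a given amount. Its
reverse has the same flux and the opposite displacement. In both cases
time reversal shows that $y_t-y_0$ is uncorrelated with $x-y$ at times
$0$ and $t$. The mean square displacement therefore approaches
$2Dt+2b^2$, from which $b$ can be read off.

Both cases are described by a Dirichlet form
$\cE(g)=\int|\nabla g|^2d\omega$. For Brownian dynamics $\omega$ is
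the Boltzmann distribution, and the diffusion matrix is absorbed in
the scalar product. For hopping we replace each pair of opposite
transitions by a wire of unit length and uniform weight $\omega_e$.
The coordinate $y$ is linear along a wire, whereas $g$ may have any
shape. The Boltzmann average $\av{\cdot}$ involves only the nodes. The
martingale property of $y$ becomes
\begin{equation}
\label{harm}
\int\nabla y\cdot\nabla g\,d\omega=0
\end{equation}
for every single-valued function $g$ of the configuration, and
$D=\int|\nabla y|^2d\omega$. Thus $d\nu=|\nabla y|^2d\omega/D$ is a
probability distribution. We define the memory length $\ell$ as the
smallest number with
\begin{equation}
\label{ell}
\int|g|^2|\nabla y|^2d\omega\le\ell^2\,\cE(g)
\quad\mbox{if}\quad\av{g}_\nu=0 .
\end{equation}
It measures how far the particle travels before the system forgets its
configuration, however long this takes.

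(R3) {\it There is exactly one CTRW whose displacements have the same
second and fourth moments as those of $y$ at all times. For all $q$
and $t$, the scattering function of the atomic coordinate $x$ obeys}
\begin{equation}
\label{R3}
|S(q,t)-S_{\rm CTRW}(q,t)|\le 9q^2(\ell+b)^2 .
\end{equation}

We begin with an exact generalization of Eq.~\ref{mw}. The method of
splitting off the constant mode and estimating resolvents comes from
periodic homogenization \cite{BS}. Related memory terms arise there
for high-contrast media \cite{Zhikov,CC}, and also in multirate mass
transfer \cite{DB}. What is specific here is that the splitting is
done with $\nu$. This makes it exact and removes the Boltzmann weights
from the error.

Let $f_t(X)$ be the mean of $e^{iq(y_t-y_0)}$ for the initial
configuration $X$, and let $f$ be its Laplace transform. Then $\av{f}$
is the transformed scattering function $S_y(q,\lambda)$ of $y$. With
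$\nabla_q=\nabla+iq\nabla y$, the backward equation states that
\begin{equation}
\label{weak}
\int\overline{\nabla_qh}\cdot\nabla_qf\,d\omega
+\lambda\av{\bar hf}=\av{\bar h}
\end{equation}
for all $h$. On a wire this makes $e^{iqy}f$ linear, and at the nodes
it reduces to the backward master equation. The wires thus involve no
approximation.

On the functions with $\av{g}_\nu=0$ we use the scalar product
$(h,g)=\int\nabla\bar h\cdot\nabla g\,d\omega$. Define a real vector
$v$ and operators $V$, $C$, $J$ by
\begin{eqnarray}
(h,v)&=&\av{\bar h},\nonumber\\
(h,Vg)&=&\av{\bar hg}-\av{\bar h}\av{g},\nonumber\\
(h,Cg)&=&\int\bar hg\,|\nabla y|^2d\omega,\nonumber\\
(h,Jg)&=&i\int g\,\nabla\bar h\cdot\nabla y\,d\omega .
\end{eqnarray}
The operators $V$ and $C$ are real and non-negative, and
$\|V\|=\tau_{\max}$ is the longest relaxation time of the system.
Equation~\ref{harm}, applied to $\bar hg$, shows that the purely
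imaginary operator $J$ is Hermitian. The Cauchy--Schwarz inequality
and Eq.~\ref{ell} give $J^2\le C\le\ell^2$. On this space the first
term of Eq.~\ref{weak} is represented by $Q=1+2qJ+q^2C$. For
$\theta=q\ell<1$,
\begin{equation}
\label{Q}
(1-\theta)^2\le(1+qJ)^2\le Q\le(1+\theta)^2 .
\end{equation}
Constants decouple from this space, because
\begin{equation}
\int\overline{\nabla_q1}\cdot\nabla_qg\,d\omega
=-iq\int\nabla y\cdot\nabla g\,d\omega+Dq^2\av{g}_\nu=0 .
\end{equation}
Subtract $\lambda\av{\bar h}\av{f}$ from both sides of Eq.~\ref{weak},
and write $f=(1-\lambda S_y)(c+g)$ with a constant $c$ and
$\av{g}_\nu=0$. One finds $Dq^2c=1$ and $(Q+\lambda V)g=v$. Therefore
$S_y=M/(1+\lambda M)$ with
\begin{equation}
\label{exact}
M=\frac{1}{Dq^2}+\big(v,(Q+\lambda V)^{-1}v\big).
\end{equation}

Replacing $Q$ by $1$ gives Eq.~\ref{mw} with
\begin{equation}
\label{m}
m(\lambda)=\big(v,(1+\lambda V)^{-1}v\big).
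\end{equation}
By the spectral theorem, $\hat U$ in Eq.~\ref{Uhat} is then a
Stieltjes function. The reciprocal of a non-zero Stieltjes function is
a Bernstein function (Theorem 7.3 of Ref.~\cite{SSV}). Since
$1/\hat U$ also vanishes at $\lambda=0$, it is the Laplace exponent of
a subordinator, and Eq.~\ref{m} defines a genuine CTRW. By
Eq.~\ref{exact} its scattering function agrees with $S_y$ up to order
$q^4$. This order yields Eq.~\ref{fourth}, which fixes $U$ and proves
uniqueness.

Both functions in Eq.~\ref{R3} lie in $[0,1]$, since they are diagonal
matrix elements of self-adjoint contraction semigroups. We may
therefore assume $\theta\le1/3$. Extend the scalar product to all
functions by $\|c+g\|^2=Dq^2|c|^2+\cE(g)$. Let $W$ equal $Q-1$ on the
functions $g$ and zero on constants, and let $(h,Bf)=\av{\bar hf}$.
Then $f=R_WB1$ with $R_W=(1+W+\lambda B)^{-1}$. The CTRW corresponds
to $f^0=R_0B1$.

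We invert the Laplace transform along the parabola
$\lambda=(1+iu)^2/t$ with real $u$. Put $\alpha=\arctan u$, so that
$|\lambda|\cos^2\alpha=1/t$. For $h=R_Wp$, the real part of
$e^{-i\alpha}(h,p)$ gives
\begin{equation}
\cos\alpha\,\big[(1-\theta)^2\|h\|^2+|\lambda|\,\|B^{1/2}h\|^2\big]
\le\|h\|\,\|p\| .
\end{equation}
Consequently
\begin{equation}
\|R_W\|\le\frac{\sqrt{1+u^2}}{(1-\theta)^2},\quad
\|B^{1/2}R_W\|\le\frac{\sqrt t}{2(1-\theta)} .
\end{equation}
For $R_0$ these bounds hold with $\theta=0$. Taking the adjoint of the
second one and using $\|B^{1/2}1\|=1$, we get $\|f^0\|\le\sqrt t/2$.
The resolvent identity gives $f-f^0=-R_WWf^0$ and
\begin{equation}
\av{f-f^0}=-(\bar f^0,Wf^0)+(\bar f^0,WR_WWf^0).
\end{equation}
Being antisymmetric, $J$ drops out of the first term, which is thus at
most $\theta^2t/4$. Since $\|W\|/(1-\theta)\le7\theta/2$, we obtain
\begin{eqnarray}
|\av{f-f^0}|&\le&\tfrac{53}{16}\,\theta^2t\sqrt{1+u^2},\nonumber\\
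\av{|f-f^0|^2}^{1/2}&\le&\tfrac78\,\theta t .
\end{eqnarray}
The inversion integral carries the weight
$e^{1-u^2}\sqrt{1+u^2}\,du/\pi t$, and
$\int e^{1-u^2}(1+u^2)\,du/\pi=3e/(2\sqrt\pi)<2.31$. The inverse
transform of $f^0$ is real. Hence at all times
\begin{equation}
|S_y-S_{\rm CTRW}|\le8\theta^2,\qquad
\av{({\rm Im}f_t)^2}^{1/2}\le3\theta .
\end{equation}

It remains to return to $x$. Write $f_t=T_t1$, where $T_t$ is the
self-adjoint contraction semigroup belonging to Eq.~\ref{weak}. With
$\eta=e^{iq(x-y)}-1$ one has $S=\av{(1+\bar\eta)T_t(1+\eta)}$. Since
$|f_t|\le1$,
\begin{eqnarray}
|S-S_y|&\le&2|{\rm Re}\av{\bar f_t\eta}|+\av{|\eta|^2}\nonumber\\
&\le&2q^2b^2+6\theta qb .
\end{eqnarray}
Adding the two errors proves (R3).

We can now return to Eq.~\ref{old}. In Ref.~\cite{RH} the cage motion
is removed by evaluating $\tau_0$ and $T_\beta$ for the metabasin
coordinate. Accordingly we evaluate them for $y$. The constants
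$\tau_p=(v,v)$ and $T_\beta^0=(v,Vv)$ are those of the CTRW in (R3).

(R4) {\it For $\theta=q\ell<1$ the relaxation time and the
non-exponentiality obey
\begin{equation}
\label{R4a}
\frac{\tau_p}{1+\theta^2}\le\tau_0(q)-\frac{1}{Dq^2}
\le\tau_p\,\frac{1+\theta^2}{(1-\theta^2)^2},
\end{equation}
\begin{equation}
\label{R4b}
|T_\beta(q)-T_\beta^0|\le\tau_p\tau_{\max}
\left[\frac{1+6\theta^2+\theta^4}{(1-\theta^2)^4}-1\right].
\end{equation}
None of the three functions of $\theta$ can be improved.}

From Eq.~\ref{exact}, $\tau_0=M$ and $T_\beta=-\partial_\lambda M$ at
$\lambda=0$, that is,
\begin{eqnarray}
\tau_0(q)&=&1/(Dq^2)+(v,Q^{-1}v),\nonumber\\
T_\beta(q)&=&(Q^{-1}v,VQ^{-1}v).
\end{eqnarray}
For real $v$ one has $(v,Jv)=0$, so $(v,Qv)\le(1+\theta^2)(v,v)$. The
lower bound now follows from $(v,Qv)(v,Q^{-1}v)\ge(v,v)^2$. For the
upper bound we use $Q^{-1}\le(1+qJ)^{-2}$. Complex conjugation
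reverses the sign of $J$ and leaves $v$ unchanged. We may thus average
over this sign, which gives
\begin{equation}
(v,Q^{-1}v)\le\Big(v,\frac{1+q^2J^2}{(1-q^2J^2)^2}\,v\Big)
\le\kappa\,(v,v),
\end{equation}
with $\kappa=(1+\theta^2)/(1-\theta^2)^2$.

Next write $Q^{-1}=Y_1+iY_2$ with real operators. The two bounds just
derived hold for every real vector, so $\|Y_1-1\|\le\kappa-1$.
Equation~\ref{Q} applies to both $Q$ and $\bar Q$, so
$\|Y_2\|\le2\theta/(1-\theta^2)^2$. Equation~\ref{R4b} then follows
from
\begin{equation}
T_\beta-T_\beta^0=\big((Y_1-1)v,V(Y_1+1)v\big)+(Y_2v,VY_2v).
\end{equation}

To see that the bounds are optimal, let a particle diffuse with the
generator $(D/\varrho)\nabla^2$ on a square torus of side $2\pi\ell$
with coordinates $x,x'$. The density $\varrho$ has mean one. Then
$y=x$, $\nu$ is uniform and the memory length is $\ell$. At
$\lambda=0$ the Fourier coefficients of $f$ are
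$\varrho_{\bf k}/(D|{\bf k}+{\bf q}|^2)$, so that
\begin{equation}
\tau_0(q)=\sum_{\bf k}
\frac{|\varrho_{\bf k}|^2}{D|{\bf k}+{\bf q}|^2}.
\end{equation}
For $0<\zeta<1$, the choice $\varrho=1+\zeta\cos(x'/\ell)$ attains the
lower bound in Eq.~\ref{R4a}, and $\varrho=1+\zeta\cos(x/\ell)$
attains the upper one. In the latter case, for $\zeta\to0$, one has
$\tau_{\max}\to\ell^2/D$, and $T_\beta=\av{|f|^2}-\av{f}^2$ divided by
$\tau_p\tau_{\max}$ tends to $[(1+\theta)^{-4}+(1-\theta)^{-4}]/2$.
This saturates Eq.~\ref{R4b}.

These results are useful because $\ell$ and $\ell_F$ have different
origins. For activated hopping, $\omega_e$ is proportional to the
Boltzmann factor of the saddle. Equations~\ref{harm} and \ref{ell}
then show that $\ell$ does not depend on the energies of the minima at
all. Moreover,
\begin{equation}
\label{gap}
\ell^2\le d^2\left(\frac{1}{2\gamma}+\frac{1}{\pi^2}\right),
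\end{equation}
where $d$ is the largest step of $y$ and $\gamma$ is the spectral gap
of the discrete sequence of visited minima. To see this, split $g$
into a part $g_1$ that is linear on each wire and a part $g_2$ that
vanishes at the nodes. Then $\cE(g)=\cE(g_1)+\cE(g_2)$. Convexity and
the definition of $\gamma$ give
$D\,{\rm Var}_\nu\,g_1\le d^2\cE(g_1)/2\gamma$. Wirtinger's inequality
gives $D\,{\rm Var}_\nu\,g_2\le d^2\cE(g_2)/\pi^2$. The triangle and
Cauchy--Schwarz inequalities combine these to Eq.~\ref{gap}.

In contrast, deep traps make $\ell_F$ large. Suppose that a set of
minima holds at least half of the Boltzmann weight but takes part in
only a fraction $p$ of all transitions. Let $\bar d^{\,2}$ be the mean
squared step of $y$, and let $p\le\bar d^{\,2}/4d^2$. Insert the
linearly interpolated indicator of this set into
$\tau_p=\sup_g|\av{g}-\av{g}_\nu|^2/\cE(g)$. It has
$\av{g}_\nu\le1/4$ and $\cE(g)\le pD/\bar d^{\,2}$, so
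$\ell_F^2\ge\bar d^{\,2}/16p$. For $q\le1/\ell_F$ the small parameter
$\theta^2$ is then at most of order $(p/\gamma)(d/\bar d)^2$. If the
deep traps are visited rarely on the scale of $1/\gamma$ transitions,
the CTRW thus describes the non-Fickian crossover even when successive
steps and waiting times are strongly correlated.

To summarize, the CTRW does not require independent jumps. It requires
that a moving particle always have nearly the same expected future
mobility. Under detailed balance this is also necessary in the sense
of (R2). For a finite system the CTRW is fixed by the second and
fourth moments of $y$, and it predicts $S(q,t)$ on all lengths large
compared to $\ell+b$. We have not determined $\Lambda$ or $\ell$ for a
particular liquid. In particular, $\ell$ may grow with the system size
or upon cooling. The data of Ref.~\cite{RH} correspond to
$\ell_F\approx0.26$ particle diameters, so we expect the bounds to be
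numerically restrictive at the crossover only when the decoupling is
stronger. Correlations between different particles also lie outside
the present results.

\end{document}
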